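\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\tu}{{\tt u}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Camassa--Holm modulation equations\\ and the derivatives of the wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abenda and Grava that the one-phase
Whitham equations of the Camassa--Holm (CH) equation are diagonal and
hyperbolic, with speeds given by complete elliptic integrals. The proof rests
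on one identity: along each Riemann invariant, the derivatives of the mass and
momentum of one period are polynomial multiples of the derivative of the
wavelength. The diagonal form then follows from a Vandermonde determinant. We
use no Lax pair, no normalized Abelian differentials and no variational
formulas on Riemann surfaces. The same identity gives the bi-Hamiltonian
structure, the absence of a Frobenius structure, and the reciprocal
transformation to the averaged first negative Korteweg--de Vries (KdV) flow.
\end{abstract}

\section{Introduction}
The equation
\begin{equation}\label{ch}
\tu_t+(3\tu+2\nu)\tu_x=\tu_{xxt}+2\tu_x\tu_{xx}+\tu\tu_{xxx},
\end{equation}
where $\nu$ is a constant, was obtained by R.~Camassa and D.~Holm \cite{CH} as
a model of shallow water waves. It belongs to a bi-Hamiltonian family found
earlier by B.~Fuchssteiner and A.~Fokas \cite{FF}. Its smooth periodic
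travelling waves depend on three parameters, and the slow modulations of these
parameters obey a first order quasilinear system, the Whitham equations
\cite{W65,W}.

S.~Abenda and T.~Grava \cite{AG} derived this system by averaging a Lagrangian.
Their main theorem is that it has Riemann invariants $-\nu<u^1<u^2<u^3$,
\[
u^i_t+C^i(\vu)u^i_x=0,\qquad C^i=\frac{\p_{u^i}\omega}{\p_{u^i}k},\qquad i=1,2,3,
\]
where $k$ is the wave number and $\omega$ the frequency, and that the speeds are
real and are explicit in terms of complete elliptic integrals. They went on to
find two compatible local Hamiltonian structures, and a reciprocal
transformation to the Whitham equations of the first negative KdV flow.

In \cite{AG} the diagonalization is referred to variational identities for
Abelian integrals, and the computation is not displayed. The speeds and the
curvatures are then obtained from normalized differentials of the first, second
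and third kind and their variations with respect to the branch points. The
reciprocal transformation was extended to higher genus in \cite{AG2}.
T.~Grava, V.U.~Pierce and F.-R.~Tian \cite{GPT} start from the diagonal form of
\cite{AG}. They write the speeds as $c-L/\p_{u^i}L$, with $c$ the phase velocity
and $L$ the wavelength, and observe that $L$ solves the Euler--Poisson--Darboux
equations. M.A.~Johnson and J.~Oregero \cite{JO} derive the modulation equations
in conservative form by a WKB expansion, and quote \cite{AG} for hyperbolicity.
The general method for finding Riemann invariants, due to H.~Flaschka,
M.G.~Forest and D.W.~McLaughlin \cite{FFM} (see also \cite{Ka}), averages a
generating conservation law built from a Lax pair.

In this work we prove the theorem from the travelling wave equation alone. Let
$M$ and $Q$ be the mass and momentum of one period, let $A$ and $B$ be the
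integration constants of the wave, and put $D=\p_t+c\p_x$. The modulation
equations are
\[
DL=Lc_x,\qquad DM=LB_x,\qquad DQ=LA_x .
\]
Differentiating under the integral sign we find $\p_{u^i}c=1$ and
\[
\p_{u^i}M=\p_{u^i}B\;\p_{u^i}L,\qquad \p_{u^i}Q=\p_{u^i}A\;\p_{u^i}L .
\]
So the system is the Jacobian matrix of $(c,B,A)$ applied to the three
expressions $\p_{u^i}L\,Du^i-Lu^i_x$, and it is diagonal. A fourth identity of
the same kind reduces $\p_{u^i}L$ to an integral whose integrand has constant
sign. This gives the speeds and their ordering without differentiating an
integral of the third kind. The complete proof (theorems~\ref{main} and
\ref{speeds}) occupies section~2 and the first part of section~3.

The rest of the paper applies these identities to the geometric results of
\cite{AG}. The CH metrics and the KdV metrics are the same four flat metrics,
divided by the square of the period in $x$ or in the reciprocal variable. Their
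curvatures are read off from divided differences of monomials.

Several ingredients have ancestors in the KdV theory. Writing the equations with
the operator $D$, and taking sums of pairs of roots as variables, go back to
Whitham \cite{W65}. The fourth identity is a special value of the generating
conservation law used in \cite{FFM,Ka}. Elliptic coordinates were used for
multi-Hamiltonian systems of hydrodynamic type by M.V.~Pavlov \cite{P1}, who
also treated the KdV--Whitham system \cite{P2}. P.~Lorenzoni \cite{Lo} remarks
that this system is reciprocal to one built from Euler--Poisson--Darboux
solutions. The conformal change of metric under a reciprocal transformation is
due to E.V.~Ferapontov and Pavlov \cite{FP}.

As in \cite{AG}, we study the averaged equations themselves, and not their
validity as an approximation to (\ref{ch}). We do not discuss the hodograph
solution, or the expansions of Abelian differentials given there.

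\section{The averaged equations}
A travelling wave $\tu=\eta(x-ct)$ of (\ref{ch}) satisfies, after two
integrations,
\begin{equation}\label{wave}
(c-\eta)\eta_x^2=F(\eta):=-\eta^3+(c-2\nu)\eta^2-2B\eta+2A
=-\prod_{i=1}^3(\eta-e_i).
\end{equation}
We consider the smooth periodic waves, for which $c>e_1>e_2>e_3$ and $\eta$
oscillates between $e_2$ and $e_1$. Integration over one period defines
\begin{gather*}
L=\oint dx,\qquad M=\oint\eta\,dx,\qquad Q=\frac12\oint(\eta^2+\eta_x^2)\,dx,\\
\cE=\frac12\oint(\eta^3+\eta\eta_x^2+2\nu\eta^2)\,dx,\qquad
W=\oint F(\eta)\,dx=\oint\sqrt{(c-\eta)F(\eta)}\,d\eta .
\end{gather*}
We put $k=2\pi/L$, $\omega=ck$, and denote the mean values by $h_0=M/L$,
$h_1=Q/L$, $h_2=\cE/L$.

In the potential $\phi_x=\tu$, equation (\ref{ch}) has the Lagrangian
\[
\tfrac12(\phi_{xxx}-\phi_x)\phi_t-\tfrac12\phi_x^3-\nu\phi_x^2
+\tfrac14\phi_x^2\phi_{xxx}.
\]
For $\phi=h_0x-\gamma t+\Phi(kx-\omega t)$, with $\Phi$ periodic, its mean value
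is
\[
\tfrac12\gamma h_0+\omega J-h_2,\qquad J=\frac{h_1-h_0^2/2}{k}.
\]
Thus $J$ is the wave action and $h_2$ is the averaged Hamiltonian. The
modulation equations of \cite{AG} are Whitham's variational equations in the
Hamiltonian form of \cite{Ha,W},
\begin{equation}\label{mod}
\p_tk+\p_x\frac{\p h_2}{\p J}=0,\qquad
\p_tJ+\p_x\frac{\p h_2}{\p k}=0,\qquad
\p_th_0+\p_x\frac{\p h_2}{\p h_0}=0 .
\end{equation}
Here $x,t$ are the slow variables, and the sign is such that the first equation
is $k_t+\omega_x=0$. We shall see in section~3 that $(k,J,h_0)$ are local
coordinates at every wave, so that the partial derivatives in (\ref{mod}) are
defined.

\begin{lemma}\label{whithamform}
With $D=\p_t+c\p_x$, the system (\ref{mod}) is equivalent to
\begin{equation}\label{W}
DL=Lc_x,\qquad DM=LB_x,\qquad DQ=LA_x .
\end{equation}
\end{lemma}
To see this, differentiate the last expression for $W$ with respect to $A,B,c$,
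and use (\ref{wave}) to eliminate $\eta^3$ and $\eta\eta_x^2$ from $\cE$. We get
\[
dW=L\,dA-M\,dB+Q\,dc,\qquad \cE=cQ-BM+AL-W,
\]
and therefore
\begin{equation}\label{dE}
d\cE=c\,dQ-B\,dM+A\,dL .
\end{equation}
It follows that
\[
dh_2=c\,dh_1-B\,dh_0-\frac{W}{2\pi}\,dk
=\omega\,dJ+\Big(cJ-\frac W{2\pi}\Big)dk+(ch_0-B)\,dh_0 .
\]
The first equation of (\ref{mod}) is now $DL=Lc_x$. Given this, the third is
$DM=LB_x$. Given both, and since $2\pi J=Q-M^2/(2L)$, the second is
\[
0=2\pi(DJ+Jc_x)-W_x=DQ-MB_x+Qc_x-W_x=DQ-LA_x .
\]

\section{Riemann invariants and characteristic speeds}
Define
\[
u^1=\tfrac12(e_2+e_3),\qquad u^2=\tfrac12(e_1+e_3),\qquad u^3=\tfrac12(e_1+e_2).
\]
By (\ref{wave}), $c=u^1+u^2+u^3+2\nu$, and the periodic waves correspond to the
domain $-\nu<u^1<u^2<u^3$. We write $\p_i=\p/\p u^i$ and $L_i=\p_iL$. Repeated
indices are not summed.

\begin{theorem}\label{main}
In the domain $-\nu<u^1<u^2<u^3$ the modulation equations (\ref{mod}) are
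equivalent to
\begin{equation}\label{diag}
u^i_t+C^iu^i_x=0,\qquad C^i=\frac{\p_i\omega}{\p_ik}=c-\frac{L}{L_i},
\qquad i=1,2,3.
\end{equation}
Here $k=2\pi/L$, $\omega=(u^1+u^2+u^3+2\nu)k$ and
\begin{equation}\label{L}
L=\oint\frac{(\lambda+\nu)\,d\lambda}
{\sqrt{(\lambda+\nu)(\lambda-u^1)(\lambda-u^2)(\lambda-u^3)}},
\end{equation}
with the integral taken around $[u^1,u^2]$. Moreover $L_1>0$, $L_2>0$ and
$L_3<0$.
\end{theorem}
For the proof we put
\[
r_i=u^i+\nu=\frac{c-e_i}{2},\qquad z=\frac{c-\eta}{2},\qquad
P(z)=(z-r_1)(z-r_2)(z-r_3).
\]
Since $\eta-e_i=2(r_i-z)$, equation (\ref{wave}) becomes
\begin{equation}\label{z}
zz_x^2=P(z),\qquad dx=\frac{z\,dz}{\sqrt{zP(z)}},
\end{equation}
which is (\ref{L}) with $z=\lambda+\nu$. From now on an integral over a period
is taken along a loop in the $z$-plane which surrounds $[r_1,r_2]$ and leaves
$0$ and $r_3$ outside. The loop can be kept fixed when $\vu$ varies slightly, so
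we may differentiate under the integral sign. At fixed $z$,
\begin{equation}\label{rule}
\p_ic=\p_i\eta=1,\qquad \p_ie_j=1-2\delta_{ij},\qquad
\p_i(dx)=\frac{dx}{2(z-r_i)}=-\frac{dx}{\eta-e_i}.
\end{equation}
We also introduce
\[
V=2\sqrt{r_1r_2r_3},\qquad \rho=\frac{V}{2z},\qquad Y=\oint\rho\,dx .
\]
Two functions $(Z,\Psi)$ of $\vu$ will be called a {\it pair} if
\[
\p_iZ=L_i\,\p_i\Psi,\qquad i=1,2,3.
\]

\begin{lemma}\label{key}
$(L,c)$, $(M,B)$, $(Q,A)$ and $(Y,V)$ are pairs, and
\begin{equation}\label{mult}
\p_ic=1,\quad \p_iB=e_i,\quad \p_iA=-e_i^2+(c-2\nu)e_i-B,\quad
\p_iV=\frac{V}{2r_i}.
\end{equation}
\end{lemma}
Formulas (\ref{mult}) follow from (\ref{rule}), because $c-2\nu$, $2B$ and $2A$
are the elementary symmetric functions of $e_1,e_2,e_3$. Again by (\ref{rule}),
$L_i=-\oint dx/(\eta-e_i)$ and
\begin{align*}
\p_iM&=\oint\Big(1-\frac{\eta}{\eta-e_i}\Big)dx=e_iL_i,\\
\p_i\oint\eta^2dx&=\oint\Big(2\eta-\frac{\eta^2}{\eta-e_i}\Big)dx
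=M-e_iL+e_i^2L_i,\\
\p_iY&=\oint\frac{V}{2z}\Big(\frac1{2r_i}+\frac1{2(z-r_i)}\Big)dx
=\frac{V}{2r_i}L_i .
\end{align*}
It remains to treat $Q$. The derivative of (\ref{wave}) is
$2(c-\eta)\eta_{xx}-\eta_x^2=F'(\eta)$. Integrating over a period gives
$\oint\eta_x^2dx=\oint F'(\eta)dx$, that is,
\[
Q=(c-2\nu)M-BL-\oint\eta^2dx .
\]
When we apply $\p_i$, the terms $M-e_iL$ cancel, and we are left with
$\p_iQ=\big((c-2\nu)e_i-B-e_i^2\big)L_i$. The lemma is proved.

\medskip

Put $\Xi_i=L_i\,Du^i-Lu^i_x$. For every pair, the chain rule gives
\begin{equation}\label{chain}
DZ-L\Psi_x=\sum_i\p_i\Psi\;\Xi_i .
\end{equation}
By (\ref{mult}), the matrix with rows $\p_ic$, $\p_iB$, $\p_iA$ is row
equivalent to the Vandermonde matrix of the distinct numbers $e_1,e_2,e_3$.
Hence (\ref{W}) is equivalent to $\Xi_1=\Xi_2=\Xi_3=0$. This is (\ref{diag}),
provided that no $L_i$ vanishes.

To find the sign of $L_i$ we use the pair $(Y,V)$. In the variables
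$\zeta=1/z$, $\beta^i=1/r_i$ and $dy=\rho\,dx$, equation (\ref{z}) reads
\begin{equation}\label{zeta}
\zeta_y^2=(\beta^1-\zeta)(\beta^2-\zeta)(\beta^3-\zeta),\qquad
\beta^1>\beta^2>\beta^3>0.
\end{equation}
The substitution $\zeta=\beta^1\cos^2\psi+\beta^2\sin^2\psi$ gives
$dy=2\,d\psi/\sqrt{\zeta-\beta^3}$, so that
\begin{equation}\label{Y}
Y=4\int_0^{\pi/2}\frac{d\psi}{\sqrt{\beta^1\cos^2\psi+\beta^2\sin^2\psi-\beta^3}} .
\end{equation}
Clearly $\p Y/\p\beta^1$ and $\p Y/\p\beta^2$ are negative and $\p Y/\p\beta^3$
is positive. By lemma~\ref{key},
\begin{equation}\label{LiY}
L_i=-\frac{2\beta^i}{V}\,\frac{\p Y}{\p\beta^i},
\end{equation}
so $L_1,L_2>0>L_3$. Finally, the Jacobian of $(L,M,Q)$ with respect to $\vu$ is
$L_1L_2L_3$ times that of $(c,B,A)$. It never vanishes, so $(k,J,h_0)$ are local
coordinates, as claimed in section~2. This completes the proof of
theorem~\ref{main}.

\medskip

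To state the explicit form of the speeds, let
\[
s^2=\frac{(u^2-u^1)(u^3+\nu)}{(u^3-u^1)(u^2+\nu)},\qquad
\kappa=\frac{u^2-u^1}{u^2+\nu},\qquad \Delta=\sqrt{1-s^2\sin^2\psi},
\]
and consider the complete elliptic integrals
\[
K=\int_0^{\pi/2}\frac{d\psi}{\Delta},\qquad E=\int_0^{\pi/2}\Delta\,d\psi,\qquad
\Lambda=\int_0^{\pi/2}\frac{d\psi}{(1-\kappa\sin^2\psi)\Delta}.
\]

\begin{theorem}\label{speeds}
The speeds in (\ref{diag}) are
\begin{equation}\label{Ci}
\begin{split}
C^1&=c+\frac{2(u^1+\nu)(u^1-u^2)\Lambda}{(u^2+\nu)(K-E)},\\
C^2&=c+\frac{2(u^2-u^1)\Lambda}
{K-\dfrac{(u^2+\nu)(u^3-u^1)}{(u^1+\nu)(u^3-u^2)}E},\\
C^3&=c+\frac{2(u^1+\nu)(u^3-u^2)\Lambda}{(u^2+\nu)E}.
\end{split}
\end{equation}
The system is hyperbolic, with $C^1<c<C^3$ and $C^2<c<C^3$. When $u^2$ merges
with $u^1$ or with $u^3$, the two corresponding speeds have the same limit, and
the equation for the remaining invariant becomes the dispersionless CH equation
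$\tu_t+(3\tu+2\nu)\tu_x=0$.
\end{theorem}
Hyperbolicity and the inequalities are immediate from (\ref{diag}) and the signs
of the $L_i$. To obtain (\ref{Ci}), observe that
$\zeta=\beta^1(1-\kappa\sin^2\psi)$ and
$\zeta-\beta^3=(\beta^1-\beta^3)\Delta^2$. Therefore
\[
L=\frac2V\oint\frac{dy}{\zeta}=\frac{8\Lambda}{V\beta^1\sqrt{\beta^1-\beta^3}},
\qquad
\frac{\p Y}{\p\beta^i}=-\frac{2I_i}{(\beta^1-\beta^3)^{3/2}},
\]
where, by (\ref{Y}),
\[
I_1=\int_0^{\pi/2}\frac{\cos^2\psi}{\Delta^3}\,d\psi,\qquad
I_2=\int_0^{\pi/2}\frac{\sin^2\psi}{\Delta^3}\,d\psi,\qquad I_3=-I_1-I_2 .
\]
With (\ref{LiY}) we get one formula for the three speeds,
\begin{equation}\label{one}
C^i=c-\frac{2r_i(r_3-r_1)}{r_3}\,\frac{\Lambda}{I_i}.
\end{equation}
Now $K=I_1+(1-s^2)I_2$. Integrating
$s^2\p_\psi(\sin\psi\cos\psi/\Delta)=\Delta-(1-s^2)\Delta^{-3}$ gives
$E=(1-s^2)(I_1+I_2)$. Hence
\[
I_1=\frac{K-E}{s^2},\qquad I_2=\frac1{s^2}\Big(\frac{E}{1-s^2}-K\Big),\qquad
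I_3=-\frac{E}{1-s^2}.
\]
Since $1-s^2=r_1(r_3-r_2)/[r_2(r_3-r_1)]$, formula (\ref{one}) is (\ref{Ci}).

As $u^2-u^1\to0$ we have $s,\kappa\to0$. Then $\Lambda/I_1$ and $\Lambda/I_2$
tend to $2$, while $\Lambda/I_3\to-1$, so
\begin{equation}\label{harm}
C^1,C^2\to c-\frac{4r_1(r_3-r_1)}{r_3},\qquad C^3\to c+2(r_3-r_1)=3u^3+2\nu .
\end{equation}
As $u^3-u^2\to0$ we have $s\to1$, $E\to1$, and $K$ diverges logarithmically. The
probability measure $d\psi/(K\Delta)$ concentrates at $\pi/2$, so
$\Lambda/K\to1/(1-\kappa)=r_3/r_1$. Thus $\Lambda/I_1\to r_3/r_1$, the other two
ratios tend to zero, and
\begin{equation}\label{sol}
C^1\to c-2(r_3-r_1)=3u^1+2\nu,\qquad C^2,C^3\to c .
\end{equation}
The theorem is proved.

\subsection{The Hamiltonian operators}
We recall the following result of Ferapontov \cite{Fer} (see also \cite{FP}).
Let $g$ be a conformally flat diagonal metric, with Christoffel symbols
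$\Gamma^j_{il}$. Suppose that its Schouten tensor, with one index raised, is
${\rm diag}(\mu^i)$, so that the sectional curvatures of the coordinate planes
are $\mu^i+\mu^j$. Then
\begin{equation}\label{op}
\cA[g]^{ij}=g^{ii}\Big(\delta^{ij}\p_x-\sum_l\Gamma^j_{il}u^l_x\Big)
+\mu^iu^i_x\,\p_x^{-1}u^j_x+u^i_x\,\p_x^{-1}\mu^ju^j_x
\end{equation}
is a Hamiltonian operator. For a flat metric it is the local operator of
Dubrovin and Novikov \cite{DN}. A density $h$ generates the system
$u^i_t+\sum_j\cA[g]^{ij}\p_jh=0$. In the nonlocal case this involves a choice of
the two primitives $\p_x^{-1}$, which we specify in lemma~\ref{conf}.

For a polynomial $\varphi$ of degree at most three, with $\varphi(r_i)\ne0$, we
define the metric
\[
G_\varphi=\sum_i\frac{4P'(r_i)L_i^2}{\varphi(r_i)}\,(du^i)^2 .
\]
For $n=1,\dots,4$ we put $\varphi_n(r)=(2r)^{n-1}$ and
\[
Z^{(1)}=\cE,\qquad Z^{(2)}=Q,\qquad Z^{(3)}=M+2\nu L,\qquad Z^{(4)}=-L .
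\]
Each $Z^{(n)}$ is the first member of a pair. For $\cE$ the second member is
$cA-B^2/2$, by (\ref{dE}).

\begin{theorem}\label{ham}
The metrics $g^{(n)}=G_{\varphi_n}/L^2$, $n=1,\dots,4$, are conformally flat,
with
\[
\mu^i=0,\qquad 0,\qquad -\tfrac12,\qquad -(C^i+\nu)
\]
respectively. The operators $\cA_n=\cA[g^{(n)}]$ are compatible, and the system
(\ref{diag}) is generated by $\cA_n$ with the density $Z^{(n)}/L$. In
particular, it is bi-Hamiltonian with the local operators $\cA_1,\cA_2$ and the
densities $h_2,h_1$.

No metric $G_\varphi/L^2$ is of Egorov type, for any choice of Riemann
invariants. Hence the pencil $\cA_1,\cA_2$ does not come from a Frobenius
manifold.
\end{theorem}
We need two lemmas. Let $\nabla$ be the connection of $G_\varphi$ and
$\langle\ ,\ \rangle$ its scalar product on differentials. For two pairs the
factors $L_i$ cancel:
\begin{equation}\label{scal}
\langle dZ,d\tilde Z\rangle
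=\frac14\sum_i\frac{\varphi(r_i)\,\p_i\Psi\,\p_i\tilde\Psi}{P'(r_i)} .
\end{equation}
So scalar products are divided differences $[f]=\sum_if(r_i)/P'(r_i)$. The
residue theorem gives
\begin{equation}\label{dd}
[1]=[r]=0,\quad [r^2]=1,\quad [r^3]=c+\nu,\quad [r^{-1}]=\frac4{V^2},\quad
[r^{-2}]=\frac4{V^2}\sum_j\beta^j .
\end{equation}

\begin{lemma}\label{flat}
The metric $G_\varphi$ is flat, and the first member of every pair has diagonal
Hessian. For $\varphi=\varphi_n$ we have $\nabla^i\nabla_iZ^{(n)}=-1/L_i$.
\end{lemma}
Indeed, (\ref{rule}) and partial fractions give, for $i\ne j$,
\begin{equation}\label{epd}
\p_i\p_jL=\frac{L_i-L_j}{2(r_i-r_j)},\qquad\mbox{hence}\qquad
\p_j\log\sqrt{(G_\varphi)_{ii}}=\frac{L_j}{2(r_j-r_i)L_i}.
\end{equation}
Write the Lam\'e coefficients of $G_\varphi$ as $H_i=L_i\chi_i$, with
$\chi_i^2=4P'(r_i)/\varphi(r_i)$. By (\ref{epd}),
$\p_jH_i/H_j=\p_j\chi_i/\chi_j$. So $G_\varphi$ has the same rotation
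coefficients as the metric $\sum_i\chi_i^2dr_i^2$ of Jacobi's elliptic
coordinates, and flatness depends only on the rotation coefficients. The latter
metric is flat. If $\varphi$ has three simple zeros $a_m$, it equals
$\sum_mdx_m^2$ with the (possibly complex) coordinates
$x_m^2=-16P(a_m)/\varphi'(a_m)$, as one sees by summing the residues of
$P(a)/[\varphi(a)(a-r_i)(a-r_j)]$. The other $\varphi$ follow by continuity.

Let $(Z,\Psi)$ be a pair and $i\neq j$. Eliminating $\p_i\p_j\Psi$ between the
two expressions for $\p_i\p_jZ$, we get
\[
(L_j-L_i)\,\p_i\p_jZ=(L_j\p_i\Psi-L_i\p_j\Psi)\,\p_i\p_jL .
\]
The analytic function $L_j-L_i$ is not identically zero, by theorem~\ref{main}
and (\ref{sol}). Therefore
$\p_i\p_jZ=(L_j\p_i\Psi-L_i\p_j\Psi)/[2(r_j-r_i)]$, which by (\ref{epd}) says
that the $(i,j)$ entry of the Hessian vanishes. In particular, for two pairs,
\begin{equation}\label{leib}
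\p_i\langle dZ,d\tilde Z\rangle
=\p_i\tilde Z\;\nabla^i\nabla_iZ+\p_iZ\;\nabla^i\nabla_i\tilde Z .
\end{equation}

By (\ref{scal}) and (\ref{dd}),
\begin{equation}\label{SL}
\langle dL,dL\rangle=0,\quad 0,\quad 1,\quad 2(c+\nu)\qquad\mbox{for }n=1,2,3,4 .
\end{equation}
So (\ref{leib}) gives $\nabla^i\nabla_iL=1/L_i$ for $n=4$, as required, and
$\nabla^i\nabla_iL=0$ for $n\le3$. Next, (\ref{mult}) reads
\[
\p_iB=c-2r_i,\qquad \p_iA=-4r_i^2+(2c+4\nu)r_i-2\nu c-B .
\]
Hence, for $n=1,2,3$, the product $\langle dL,dZ^{(n)}\rangle$ equals
respectively
\begin{equation}\label{TL}
-c[r^2],\qquad -2[r^3]+(c+2\nu)[r^2],\qquad (c+2\nu)[r^2]-2[r^3].
\end{equation}
Each of these is $-c$, and (\ref{leib}) gives $L_i\nabla^i\nabla_iZ^{(n)}=-1$.
The lemma is proved.

\medskip

The second lemma is the computation of Ferapontov and Pavlov \cite{FP}, with the
constants of integration made explicit.

\begin{lemma}\label{conf}
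Let $(N,\Psi)$ be $(L,c)$ or $(Y,V)$, and let $S=\langle dN,dN\rangle$. The
metric $g=G_\varphi/N^2$ has
\begin{equation}\label{mu}
\mu^i=\frac{N\,\p_iS}{2\,\p_iN}-\frac S2 .
\end{equation}
For $\varphi=\varphi_n$, the operator $\cA[g]$ and the density $h=Z^{(n)}/N$
generate the diagonal system with speeds $\Psi-N/L_i$, when the two primitives
in (\ref{op}) are taken to be
\[
h\qquad\mbox{and}\qquad f=\Psi+\langle dN,dZ^{(n)}\rangle-\tfrac12hS .
\]
\end{lemma}
We use the standard formulas for a conformal change of a flat metric. With one
index raised, the Schouten tensor of $g$ is $N\nabla^2N-S/2$, and the
$g$-Hessian of any quotient $Z/N$ is
\begin{equation}\label{hess}
N\nabla^2Z-Z\nabla^2N-\langle dN,dZ\rangle+SZ/N ,
\end{equation}
where scalars stand for multiples of the identity. The first formula and
(\ref{leib}) give (\ref{mu}). Now take $Z=Z^{(n)}$. By (\ref{leib}) and
lemma~\ref{flat},
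\[
\p_i\langle dN,dZ\rangle=-\p_i\Psi+\p_iZ\;\nabla^i\nabla_iN .
\]
It follows that $\p_if=\mu^i\p_ih$, so $f$ is an admissible primitive. The
speeds generated by $h$ are the eigenvalues of (\ref{hess}) plus $\mu^ih+f$.
These eigenvalues are $-N/L_i-\mu^ih-f+\Psi$, which proves the lemma.

\medskip

To prove theorem~\ref{ham}, apply lemma~\ref{conf} to $(L,c)$. The values of
$\mu^i$ follow from (\ref{SL}). For $n=1,2$ we have $f=0$ by (\ref{TL}), so the
tails do not contribute.

For compatibility it suffices to see that $\cA[G_\varphi/L^2]$ is linear in
$\varphi$. This is clear for $g^{ii}$, for $S$, and hence for $\mu^i$. Up to
sign, each nonzero coefficient $g^{ii}\Gamma^j_{il}$ is either
$\frac12\p_lg^{ii}$, or the product of some $g^{mm}$ with a symbol
$\Gamma^p_{pq}$, $p\neq q$. The latter symbols do not depend on $\varphi$.

We turn to the Egorov condition $\p_ig_{jj}=\p_jg_{ii}$. For $g=G_\varphi/L^2$
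and distinct $i,j,l$, formula (\ref{epd}) gives
\[
\p_ig_{jj}=-\frac{4(r_j-r_l)L_iL_j}{\varphi(r_j)L^3}\,F_{ij},\qquad
F_{ij}=L-2(r_i-r_j)L_j=\oint\frac{z-r_i}{z-r_j}\,dx .
\]
Since $F_{23}>0$, the function
\[
X=\frac{\varphi(r_2)\,\p_3g_{22}}{\varphi(r_3)\,\p_2g_{33}}
=\frac{(r_2-r_1)F_{32}}{(r_3-r_1)F_{23}}
\]
is analytic in the whole domain. Suppose that $g$ is Egorov on an open set,
after some reparametrization of each $u^i$. Then $X$ has the form $a(r_2)b(r_3)$
there. By analyticity $X$ is independent of $r_1$ everywhere, and we may compute
it by letting $r_1\to r_2$. In this limit the mean value of $r_2-z$ is
asymptotic to $(r_2-r_1)/2$, so $F_{23}/L\sim(r_2-r_1)/[2(r_3-r_1)]$. By
(\ref{harm}), $F_{32}/L\to1-r_3/(2r_2)$. Thus $X=2-r_3/r_2$, which is not of the
form $a(r_2)b(r_3)$ on any open set, a contradiction.

Finally, the flat metric of a semisimple Frobenius manifold is Egorov in the
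coordinates given by the eigenvalues of its pencil \cite{Du}. For our pencil
these eigenvalues are distinct and are Riemann invariants. This gives the last
assertion of theorem~\ref{ham}.

\begin{remark}\rm
For large $\lambda$, the computation made for $Y$ in lemma~\ref{key} shows that
$Z_\lambda=\sqrt{P(\lambda)}\oint dx/(z-\lambda)$ and $2\sqrt{P(\lambda)}$ form
a pair. For $\varphi=2(r-\lambda)$, formula (\ref{scal}) gives
$\langle dL,dL\rangle=\langle dL,dZ_\lambda\rangle=0$. By (\ref{leib}) and
(\ref{hess}), $Z_\lambda/L$ is a Casimir of $\cA_2-2\lambda\cA_1$. The expansion
of $\lambda^{-1/2}Z_\lambda/L$ at infinity therefore generates the densities of
the bi-Hamiltonian hierarchy.
\end{remark}

\section{The reciprocal transformation to the negative KdV flow}
Fuchssteiner's transformation \cite{Fu} is
\begin{equation}\label{rec}
dy=\rho\,dx-\tu\rho\,dt,\qquad d\tau=dt,\qquad \rho^2=\tu-\tu_{xx}+\nu .
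\end{equation}
It carries (\ref{ch}) to the first negative KdV flow, which has the conservation
laws
\begin{equation}\label{neg}
U_\tau+2\rho_y=0,\qquad (1/\rho)_\tau-\tu_y=0,\qquad\mbox{where}\quad
U=\frac{\rho_y^2-2\rho\rho_{yy}-1}{2\rho^2}.
\end{equation}
On a periodic wave, (\ref{z}) gives $\eta-\eta_{xx}+\nu=r_1r_2r_3/z^2$. So
$\rho$ is the function $V/(2z)$ of section~3, and $dy=\rho\,d(x-ct)+V\,dt$. The
transformed wave has speed $V$ and period $Y$, and (\ref{zeta}) gives
$U=\zeta-\frac12\sum_j\beta^j$.

\subsection{Averaging the negative flow}
The Whitham equations of the negative flow are the averages of (\ref{neg}),
together with conservation of waves. We put
\[
\alpha_1=-\frac1Y\oint\zeta\,dy,\qquad \Pi_i=\prod_{j\ne i}(\beta^i-\beta^j).
\]

\begin{proposition}\label{kdv}
These equations are equivalent to
\begin{equation}\label{diagkdv}
\beta^i_\tau+v^i\beta^i_y=0,\qquad
v^i=V-\frac{Y}{L_i}=\frac{2}{\sqrt{\beta^1\beta^2\beta^3}}
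\Big(1-\frac{\Pi_i}{\beta^i(\beta^i+\alpha_1)}\Big).
\end{equation}
\end{proposition}
The proof repeats that of theorem~\ref{main}. Put $\tilde D=\p_\tau+V\p_y$, so
that conservation of waves is $\tilde DY=YV_y$. For a conservation law
$a_\tau+b_y=0$, the quantity $\Psi=Va-b$ is constant on the wave. With
$Z=\oint a\,dy$, the averaged law is then $\tilde DZ=Y\Psi_y$.

For $a=1/\rho$ we find $(Z,\Psi)=(L,c)$. For $a=U$ we find
$\Psi=-\frac12V\sum_j\beta^j$. Since
$\p(dy)/\p\beta^i=dy/[2(\zeta-\beta^i)]$ at fixed $\zeta$, in this case
\[
\p_iZ=\Big(\beta^i-\tfrac12\sum_j\beta^j\Big)\p_iY,\qquad
\p_i\Psi=\Big(\beta^i-\tfrac12\sum_j\beta^j\Big)\p_iV,
\]
so this too is a pair. The three equations thus have the form
$\sum_i\p_i\Psi\,(L_i\tilde Du^i-Yu^i_y)=0$. The three multipliers $\p_i\Psi$
are polynomials in $\beta^i$ of degrees $0,1,2$. By Vandermonde, the system is
diagonal with speeds $V-Y/L_i$.

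Finally, (\ref{zeta}) implies
$2\p_y\big(\zeta_y/(\zeta-\beta^i)\big)=\Pi_i/(\zeta-\beta^i)-(\zeta-\beta^i)$.
Integrating along the loop we get
\begin{equation}\label{alpha}
2\Pi_i\,\frac{\p Y}{\p\beta^i}=-(\beta^i+\alpha_1)Y .
\end{equation}
With (\ref{LiY}), this gives the last expression in (\ref{diagkdv}).

\subsection{Comparison of the Hamiltonian structures}
In the coordinates $\beta^i$, the standard KdV--Whitham metric is
$g^{KdV}_{ii}=(\beta^i+\alpha_1)^2/\Pi_i$, and the speeds of the averaged KdV
equation are $w_+^i=\sum_j\beta^j+2\Pi_i/(\beta^i+\alpha_1)$. By (\ref{alpha}),
lemma~\ref{key} and the identity $\Pi_i=4P'(r_i)/(r_iV^2)$,
\begin{equation}\label{gkdv}
\frac{G_{\varphi_n}}{Y^2}=\sum_i2^{1-n}(\beta^i)^{n-4}g^{KdV}_{ii}\,(d\beta^i)^2 .
\end{equation}
Let $\cJ_{5-n}$ be the operator (\ref{op}) of this metric, with $y$ in place of
$x$. Then $\cJ_1,\dots,\cJ_4$ are the four KdV operators of \cite{AG}.

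We shall use the following rule \cite{FP}. A reciprocal transformation
$dx=a\,dy+b\,d\tau$, $dt=d\tau$ takes a local Hamiltonian structure with metric
$g$ and density $h$ to the structure with operator $\cA[g/a^2]$ and density
$h/a$.

\begin{theorem}\label{reciprocal}
The average of the inverse of (\ref{rec}) is the reciprocal transformation
\begin{equation}\label{avrec}
dx=\cH_0\,dy+\cN\,d\tau,\quad dt=d\tau,\qquad
\cH_0=\frac LY,\quad \cN=c-V\cH_0 .
\end{equation}
It takes (\ref{diagkdv}) to (\ref{diag}), and its inverse takes (\ref{diag}) to
(\ref{diagkdv}).

The system (\ref{diagkdv}) is generated by $\cJ_{5-n}$ with the density
$Z^{(n)}/Y$. The operators $\cJ_1,\cJ_2$ are local, and $\cH_0$ is a Casimir of
$\cJ_2$. The transformation maps $\cJ_1,\cJ_2$ with their densities to
$\cA_4,\cA_3$ with theirs. Its inverse maps $\cA_1,\cA_2$ with their densities
to $\cJ_4,\cJ_3$ with theirs.
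\end{theorem}
The inverse of (\ref{rec}) is $dx=dy/\rho+\tu\,d\tau$, and on the wave
$\tu=c-V/\rho$. The mean value of $1/\rho$ in $y$ is $L/Y$, which gives
(\ref{avrec}). On solutions of (\ref{diagkdv}) this form is closed, by the
average of the second law in (\ref{neg}). On solutions of (\ref{diag}) the
inverse form $dy=(Y/L)(dx-c\,dt)+V\,dt$ is closed, by (\ref{chain}) for the
pairs $(L,c)$ and $(Y,V)$. The speeds transform to
\[
\cH_0v^i+\cN=\frac LY\Big(V-\frac Y{L_i}\Big)+c-\frac{VL}{Y}=C^i .
\]

Now apply lemma~\ref{conf} to $(Y,V)$. By (\ref{scal}) and (\ref{dd}),
\[
S=\frac{V^2}{16}\Big[\frac{\varphi_n}{r^2}\Big]
=\frac14\sum_j\beta^j,\quad \frac12,\quad 0,\quad 0\qquad\mbox{for }n=1,2,3,4 .
\]
By (\ref{mu}) and (\ref{alpha}), $\mu^i=-w^i_+/8,\,-1/4,\,0,\,0$, so $\cJ_1$ and
$\cJ_2$ are local. For these two operators $f=0$, because
\[
\langle dY,dZ^{(3)}\rangle=\tfrac12V\,[r(c+2\nu-2r)]=-V,\qquad
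\langle dY,dZ^{(4)}\rangle=-V[r^2]=-V .
\]
For $n=3$ the Hessians of $L$ and $Y$ vanish, $S=0$, and
$\langle dY,dL\rangle=\frac12V[r]=0$. By (\ref{hess}), $L/Y$ is a Casimir of
$\cJ_2$.

The last two assertions follow from the rule quoted above, since by construction
\[
\frac{G_{\varphi_n}}{L^2}=\frac{1}{\cH_0^2}\,\frac{G_{\varphi_n}}{Y^2},\qquad
\frac{Z^{(n)}}{L}=\frac1{\cH_0}\,\frac{Z^{(n)}}{Y}.
\]
This completes the proof.

\begin{remark}\rm
By (\ref{gkdv}), the $g^{(n)}$ are the CH metrics in the table of \cite{AG};
section~3 of that paper uses the opposite overall sign. Two densities which
generate the same flow with the same operator differ by a Casimir. So our
densities agree with those of \cite{AG} up to sign conventions, Casimirs and the
constants in $\p_x^{-1}$. For $\cA_4$ our density is constant, and the flow
comes entirely from the nonlocal tail.
\end{remark}

Table~\ref{tab} collects the two families of structures.

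\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\varphi_n$ & $1$ & $2r$ & $4r^2$ & $8r^3$\\
\hline
CH operator & $\cA_1$ & $\cA_2$ & $\cA_3$ & $\cA_4$\\
curvature & $0$ & $0$ & $-1$ & $-(C^i+C^j+2\nu)$\\
density & $h_2$ & $h_1$ & $h_0+2\nu$ & $-1$\\
\hline
KdV operator & $\cJ_4$ & $\cJ_3$ & $\cJ_2$ & $\cJ_1$\\
curvature & $-(w_+^i+w_+^j)/8$ & $-1/2$ & $0$ & $0$\\
density & $h_2\cH_0$ & $h_1\cH_0$ & $(h_0+2\nu)\cH_0$ & $-\cH_0$\\
\hline
\end{tabular}
\caption{Each column comes from one flat metric $G_{\varphi_n}$, divided by
$L^2$ for CH and by $Y^2$ for KdV.\label{tab}}
\end{table}

\end{document}
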